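\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cF}{\mathcal F}
\newcommand{\NE}{\overline{NE}}

\title{The moduli part need not define a contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a smooth projective threefold, fibred in stable curves, whose moduli part is nef and big but is not endowed with a map, even to a complex analytic space. It follows that algebraically integrable foliations of general type need not have canonical models. This happens in every rank and in every co-rank at least two. We obtain the same conclusion for the dualising sheaf of the universal stable curve of genus at least three.
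\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $f\colon X\to Z$ be a contraction and let $(X,B)$ be a log canonical pair. The moduli part of $(X/Z,B)$ is the divisor
\[
M_X=K_X+B-f^*(K_Z+B_Z),
\]
where $B_Z$ is the discriminant. When $f$ is lc trivial and $B$ is an effective $\mathbb Q$-divisor, the moduli part becomes semi-ample on a suitable birational model \cite{BFMT25}. When $K_X+B$ is only relatively nef, Ambro, Cascini, Shokurov and Spicer \cite{ACSS21} showed, assuming termination of flips, that it becomes nef (see also \cite{CHLX23}). They did so by identifying $M_X$ with the log canonical divisor of the foliation $\cF$ induced by $f$. Adapting an example of Keel \cite{Keel99}, they also observed that $M_X$ need not be semi-ample.

For foliations, the failure of semi-ampleness does not by itself rule out a canonical model. McQuillan \cite{McQuillan08} proved that if $\cF$ is a foliation with canonical singularities on a surface and $K_\cF$ is nef and big, then the $K_\cF$-trivial curves can always be contracted. The result is an algebraic space which need not be projective. In Keel's terminology, $K_\cF$ is endowed with a map. The same is true of Keel's example on the square of a curve. One may therefore ask whether this is the correct replacement for semi-ampleness of the moduli part in higher dimension.

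We show that it is not, even if analytic spaces are allowed and the singularities are very mild.

\begin{theorem}\label{t_main1}
There exist a smooth projective threefold $X$, a smooth projective surface $Z$ and a family of stable curves $f\colon X\to Z$ with smooth general fibre such that, if $\cF$ is the induced foliation, then
\begin{enumerate}
\item $\cF$ has canonical singularities, $(X/Z,0)$ is BP stable, and its moduli part is $M_X=K_{X/Z}=K_\cF$;
\item $M_X$ is nef and big;
\item for every surjective morphism $h\colon X'\to X$ from a normal projective variety, $h^*M_X$ is not endowed with an analytic map (cf. Definition \ref{d_ewm}); and
\item the stable base locus of $M_X$ contains a divisor.
\end{enumerate}
\end{theorem}

By (3), the problem is not removed by a birational modification or by a base change. The same phenomenon occurs whenever the space of leaves has dimension at least two.

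\begin{theorem}\label{t_main2}
Let $r\ge 1$ and $q\ge 2$ be integers.

Then there exists an algebraically integrable foliation $\cF$ of rank $r$ and co-rank $q$ on a normal projective variety such that $\cF$ has canonical singularities and $K_\cF$ is Cartier, nef and big, but not endowed with an analytic map.
\end{theorem}

The assumption $q\ge 2$ reflects a real difference. Over a curve, a nef and big moduli part with klt general fibre is semi-ample. This is essentially due to Kov\'acs and Patakfalvi \cite[Section 8]{KP17}. For comparison, we give a short foliated proof in Proposition \ref{p_corank1}.

\medskip

Keel proved that the log dualising sheaf of the universal stable curve is semi-ample in positive characteristic, and that in general it is not semi-ample in characteristic zero \cite[Theorem 0.4]{Keel99}. Our method strengthens the second statement.

\begin{theorem}\label{t_main3}
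Let $\pi\colon \overline{\mathcal C}_{g,n}\to \overline{\mathcal M}_{g,n}$ be the universal stable curve over $\mathbb C$, with sections $\sigma_1,\dots,\sigma_n$. Assume that $g\ge 3$, or that $g=2$ and $n\ge 2$.

Then the nef $\mathbb Q$-divisor defined by $\omega_\pi(\sum\sigma_i)$ on the coarse space of $\overline{\mathcal C}_{g,n}$ is not endowed with an analytic map.
\end{theorem}

All three results come from one computation. When three points $x,p,q$ of a curve $C$ collide, the limit of the ratio $(x-p)/(q-p)$ does not depend on the local coordinate. A canonical model would have to retain this ratio and forget the point of collision. However, extending the ratio to first order amounts to choosing an affine connection on $C$, and none exists if $C$ has genus at least two.

The idea of using a Chern class as a first order obstruction is taken from \cite[Section 3]{Keel99}, where it obstructs the extension of sections of a line bundle. Here it obstructs the extension of functions. That cohomology of the conormal bundle can prevent a contraction is classical (cf. \cite{Artin70,Fujiki75}). The configuration space we use is that of \cite{FM94}, and the covering construction goes back to Kodaira \cite{Kodaira67}.

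The scope of this paper is limited. It shows that canonical models cannot be expected in this setting, but it does not advance the deeper open problems on the moduli part, such as effective $b$-semi-ampleness or the descending chain condition for its volume.

\section{Preliminaries}

We work over $\mathbb C$. Varieties are irreducible and complex spaces are Hausdorff. We follow \cite{KM98} for singularities of pairs, and \cite[Sections 2 and 3]{ACSS21} for discriminants, BP stability, Property $(*)$ and foliations. A foliation has {\bf canonical singularities} if all its discrepancies are non-negative.

\subsection{Divisors endowed with a map}

\begin{definition}\label{d_ewm}
Let $L$ be a nef $\mathbb Q$-Cartier $\mathbb Q$-divisor on a projective variety $X$. We say that $L$ is {\bf endowed with an analytic map} if there exists a holomorphic map $\rho\colon X\to Y$ to a complex space such that an irreducible curve $\xi\subset X$ is contracted by $\rho$ if and only if $L\cdot\xi=0$.
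\end{definition}

\begin{remark}\label{r_pullback}
A semi-ample divisor has this property. So does a divisor which is endowed with a map in the sense of \cite{Keel99}, where $Y$ is a proper algebraic space.

If $L$ has the property and $h\colon X'\to X$ is any morphism of projective varieties, then $h^*L$ has it too, by means of $\rho\circ h$.
\end{remark}

\subsection{Families of stable curves}

\begin{lemma}\label{l_canonical}
Let $X_1\to Z$ be a family of stable curves with smooth general fibre over a smooth projective variety, and let $W$ be a smooth projective variety. Let $f\colon X=X_1\times W\to Z$ be the induced morphism and let $\cF$ be the induced foliation.

Then $\cF$ has canonical singularities, $(X/Z,0)$ is BP stable, and $M_X=K_{X/Z}=K_\cF$.
\end{lemma}

\begin{proof}
Let $\alpha\colon Z'\to Z$ be a projective birational morphism from a normal variety and let $P\subset Z'$ be a prime divisor. Let $f'\colon X'=X\times_ZZ'\to Z'$ be the base change and let $\cF'$ be the induced foliation. We work over the general point of $P$.

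The fibres of $f'$ are reduced, so $K_{\cF'}=K_{X'/Z'}$, and this is the pull-back of $K_{X/Z}$. At a point where $f'$ is not smooth, $X'$ is analytically the product of $\{xy=t^k\}$ with a smooth germ, where $t$ is an equation of $P$. Thus, $(X',f'^*P)$ is log canonical. The crepant boundary on $X'$ is $-f'^*(K_{Z'}-\alpha^*K_Z)$, and so its discriminant is $-(K_{Z'}-\alpha^*K_Z)$. This shows that $B_Z=0$, that $M_X=K_{X/Z}=K_\cF$, and that $(X/Z,0)$ is BP stable.

Now let $E$ be a divisor over $X$. If $E$ dominates $Z$, then $a(E,\cF)$ is a discrepancy of the smooth generic fibre, so it is non-negative. Otherwise, we may choose $Z'$ so that $E$ dominates a divisor $P$. Let $\mu\colon X''\to X'$ be a smooth model containing $E$, with induced morphism $f''$ and foliation $\cF''$. Over the general point of $P$ we have
\[
K_{\cF''}-\mu^*K_{\cF'}=K_{X''}+(f''^*P)_{\rm red}-\mu^*(K_{X'}+f'^*P).
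\]
The right hand side is effective because $(X',f'^*P)$ is log canonical.
\end{proof}

We also use the following result.

\begin{theorem}[{\cite[Theorem 0.4]{Keel99}}]\label{t_keel}
The relative dualising sheaf of $\overline{\mathcal C}_g\to\overline{\mathcal M}_g$ is nef. Its restriction to any subvariety which is not contained in the preimage of the boundary of $\overline{\mathcal M}_g$ is big.
\end{theorem}

\section{Three points on a curve}

\subsection{Definitions}\label{s_setup}
Let $C$ be a smooth projective curve of genus $\gamma\ge 2$. We write $(x,p,q)$ for a point of $C^3$. Let $V$ be the blow up of $C^3$ along the small diagonal, with exceptional divisor $S$, and let
\[
\varphi\colon V\to C^2
\]
be the morphism given by $(p,q)$. Let $\Sigma_1$ and $\Sigma_2$ be the strict transforms of $D_1=\{x=p\}$ and $D_2=\{x=q\}$.

The fibre of $\varphi$ over a point with $p\neq q$ is $C$. Over a point with $p=q$, it is the nodal union of $C$ and $\mathbb P^1$. The divisors $\Sigma_1$ and $\Sigma_2$ are disjoint sections contained in the smooth locus of $\varphi$. In particular, $\varphi$ is a family of $2$-pointed stable curves.

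The normal bundle of the small diagonal is $T_C^{\oplus2}$. Thus, $S\simeq C\times\mathbb P^1$, where the coordinate on $\mathbb P^1$ is the limit $w$ of $(x-p)/(q-p)$. The sections $\Sigma_1$ and $\Sigma_2$ meet $S$ along $w=0$ and $w=1$, and the nodes lie on $w=\infty$. For $a\in\mathbb C\setminus\{0,1\}$, let
\[
\xi_a=C\times\{a\}\subset S.
\]

Let $K_x$ be the pull-back of $K_C$ from the first factor of $C^3$. For a rational number $b\in(\frac12,1]$, we define
\[
M_b=K_{V/C^2}+b(\Sigma_1+\Sigma_2)=K_x+S+b(\Sigma_1+\Sigma_2).
\]

\begin{lemma}\label{l_numerical}
With the notation above,
\begin{enumerate}
\item $M_b|_S$ is the pull-back of a $\mathbb Q$-divisor of degree $2b-1>0$ on $\mathbb P^1$;
\item $M_b$ is nef and $\varphi$-ample; and
\item $M_b$ is big if $b<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\mathcal O_S(S)=T_C\boxtimes\mathcal O_{\mathbb P^1}(-1)$, and each $\Sigma_j|_S$ is a fibre of $S\to \mathbb P^1$. This gives (1).

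The degree of $M_b$ on a smooth fibre is $2\gamma-2+2b$. Its degrees on the two components of a singular fibre are $2\gamma-1$ and $2b-1$. Thus, $M_b$ is $\varphi$-ample.

Identify $\Sigma_j$ with $C^2$. Let $\Delta$ be the diagonal and let $K_j$ be the pull-back of $K_C$ from the $j$-th factor. By adjunction, $(K_{V/C^2}+\Sigma_j)|_{\Sigma_j}\sim0$, and so
\[
M_b|_{\Sigma_j}\sim_{\mathbb Q}(1-b)(K_j+\Delta).
\]
Since $K_j$ is nef and $(K_j+\Delta)\cdot\Delta=0$, the divisor $K_j+\Delta$ is nef, and its square is $2\gamma-2$. Hence $M_b$ is the sum of the nef divisor $K_x$ and an effective divisor, and $M_b$ is nef on each component of the latter. This proves (2). Finally,
\[
M_b^3\ge b\,M_b^2\cdot\Sigma_1=b(1-b)^2(2\gamma-2),
\]
which gives (3).
\end{proof}

\subsection{The first order obstruction}

\begin{proposition}\label{p_obstruction}
Let $a\in\mathbb C\setminus\{0,1\}$ and let $m\ge0$ be an integer. Let $s$ be a holomorphic section of $\omega_{V/C^2}^{\otimes m}$ on an analytic neighbourhood of $\xi_a$ in $V$.

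Then there exists $c\in\mathbb C$ such that, near $\xi_a$,
\[
s|_S=c\left(\frac{dw}{w(w-1)}\right)^{m}.
\]
In particular, every holomorphic function near $\xi_a$ is constant along $S$.
\end{proposition}

\begin{proof}
Cover $C$ by finitely many coordinate discs, with coordinates $t_i$. Near the part of $S\setminus\{w=\infty\}$ lying over the $i$-th disc, the functions
\[
u_i=t_i(p),\qquad e_i=t_i(q)-t_i(p),\qquad w_i=\frac{t_i(x)-t_i(p)}{t_i(q)-t_i(p)}
\]
are coordinates on $V$. Here $S=\{e_i=0\}$, $w_i|_S=w$, and $\varphi$ is the projection to $(u_i,e_i)$. Thus, the relative differential $dw_i$ generates $\omega_{V/C^2}$.

Suppose that $t_j=\phi(t_i)$ on an overlap, and let $\alpha=\phi''(u_i)/2\phi'(u_i)$. By Taylor expansion, modulo $e_i^2$, we have
\begin{equation}\label{e_transition}
\begin{aligned}
e_j&\equiv\phi'(u_i)\,e_i,\\
w_j&=\frac{\phi(u_i+w_ie_i)-\phi(u_i)}{\phi(u_i+e_i)-\phi(u_i)}\equiv w_i+\alpha\,w_i(w_i-1)\,e_i,\\
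dw_j&\equiv\bigl(1+\alpha\,(2w_i-1)\,e_i\bigr)\,dw_i.
\end{aligned}
\end{equation}

Choose a disc $D\subset \mathbb C\setminus\{0,1\}$ around $a$ such that $s$ is defined near $C\times D$. Since $C$ is compact, $s|_{C\times D}=F(w)\,dw^m$ for a holomorphic function $F$ on $D$. We may therefore write
\[
s\equiv\bigl(F(w_i)+G_i(u_i,w_i)\,e_i\bigr)\,dw_i^m \pmod{e_i^2}.
\]
Comparing these expressions by means of \eqref{e_transition}, we obtain
\[
G_i=\phi'G_j+\alpha\,P(w),\qquad\text{where}\quad P=w(w-1)F'+m(2w-1)F.
\]
For fixed $w\in D$, this says that the local holomorphic $1$-forms $G_i\,dt_i$ on $C$ satisfy
\[
G_i\,dt_i-G_j\,dt_j=\tfrac12P(w)\,d\log\frac{dt_j}{dt_i}.
\]
If $P(w)\ne0$, then the cocycle $d\log(dt_j/dt_i)$ is trivial in $H^1(C,\Omega^1_C)$. This is impossible: the cocycle represents a non-zero multiple of $c_1(K_C)$ (cf. \cite{Atiyah57}), and $\deg K_C\neq0$.

Thus, $P=0$. Equivalently, $w^m(w-1)^mF$ is constant.
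\end{proof}

\subsection{Behaviour under covers}

\begin{proposition}\label{p_covers}
Let $h\colon X'\to V$ be a surjective morphism from a normal projective variety and let $b\in(\frac12,1]$ be rational.

Then
\begin{enumerate}
\item $h^*M_b$ is not endowed with an analytic map; and
\item if $b<1$, the stable base locus of $h^*M_b$ contains $h^{-1}(S)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $X'\to X''\to V$ be the Stein factorisation of $h$, so that $X''$ is normal and finite over $V$.

We first prove (1). Suppose that $\rho\colon X'\to Y$ is as in Definition \ref{d_ewm}. Fix $a\in\mathbb C\setminus\{0,1\}$ and let $K$ be a connected component of $h^{-1}(\xi_a)$. By Lemma \ref{l_numerical}, every curve in $K$ is $h^*M_b$-trivial. Since $K$ is connected and projective, $\rho(K)$ is a point. Choose a neighbourhood $Y^\circ$ of this point which embeds in some $\mathbb C^N$.

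Since $h$ is proper, there is a connected neighbourhood $U$ of $\xi_a$ such that the connected component $U'$ of $h^{-1}(U)$ which contains $K$ lies in $\rho^{-1}(Y^\circ)$. Let $y_1,\dots,y_N$ be the pull-backs to $U'$ of the coordinates of $\mathbb C^N$. They descend to the image $U''$ of $U'$ in $X''$, which is a finite branched cover of $U$.

The coefficients of the characteristic polynomial of $y_k$ with respect to $U''\to U$ are holomorphic functions on $U$. By Proposition \ref{p_obstruction}, they are constant on a neighbourhood $S^\circ$ of $\xi_a$ in $S$. Hence each $y_k$, and therefore $\rho$, takes only finitely many values on $U'\cap h^{-1}(S^\circ)$.

As $U'\to U$ is surjective, this set meets some irreducible component $S'$ of $h^{-1}(S)$ which dominates $S$. Then $\rho$ is constant on a non-empty open subset of $S'$, and so on all of $S'$. But $S'$ contains a curve which maps onto a fibre of $S\to C$, and $h^*M_b$ is positive on this curve by Lemma \ref{l_numerical}. This is a contradiction.

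We now prove (2). Let $m$ be a positive integer with $mb\in\mathbb Z$ and let $s\in H^0(X',mh^*M_b)$. Then $s$ descends to $X''$ and satisfies its characteristic equation
\[
s^d+h^*s_1\,s^{d-1}+\dots+h^*s_d=0,\qquad s_k\in H^0(V,kmM_b).
\]
We view $s_k$ as a section of $\omega_{V/C^2}^{\otimes km}$ with poles of order at most $kmb$ along $\Sigma_1$ and $\Sigma_2$. By Proposition \ref{p_obstruction}, $s_k|_S$ is a constant multiple of $(dw/w(w-1))^{km}$. This form has a pole of order $km>kmb$ along $w=0$, so $s_k|_S=0$ for every $k$. It follows that $s$ vanishes on $h^{-1}(S)$.
\end{proof}

\section{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{t_main1}]
We use the notation of Section \ref{s_setup}. Let $C'\to C$ be the connected \'etale cover with group $H_1(C,\mathbb Z/3)$. Every class in $H^1(C,\mathbb Z)$ or in $H^2(C,\mathbb Z)$ becomes divisible by $3$ on $C'$. Let
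\[
Z=C'\times C'\qquad\text{and}\qquad V'=V\times_{C^2}Z.
\]
We keep the notation $\Sigma_j$ and $D_j$ for the pull-backs of these divisors to $V'$ and to $C\times Z$.

On $V'$, the divisor $\Sigma_1-\Sigma_2$ is the pull-back of $D_1-D_2$. The K\"unneth components of $D_1$ and $D_2$ in $H^2(C)\otimes H^0(Z)$ are equal, and all their other components are divisible by $3$. Hence the class of $D_1-D_2$ is divisible by $3$ in $H^2(C\times Z,\mathbb Z)$. By the Lefschetz theorem on $(1,1)$-classes and the divisibility of $\operatorname{Pic}^0$, there is a divisor $N$ on $V'$ such that $3N\sim\Sigma_1-\Sigma_2$.

Let $X\to V'$ be the normalised cyclic triple cover defined by
\[
3(N+\Sigma_2)\sim\Sigma_1+2\Sigma_2.
\]
It is totally ramified along the disjoint smooth divisors $\Sigma_1$ and $\Sigma_2$, and it is \'etale elsewhere. Thus, $X$ is smooth. If $\tau\colon X\to V$ is the induced finite morphism, then
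\begin{equation}\label{e_pullback}
K_{X/Z}\sim_{\mathbb Q}\tau^*M_{2/3}.
\end{equation}

The morphism $f\colon X\to Z$ is smooth along the ramification divisor, because the $\Sigma_j$ are sections contained in the smooth locus of $V'\to Z$. Elsewhere $X$ is \'etale over $V'$. So $f$ is flat with nodal fibres, and its general fibre is smooth. Each fibre is a finite flat cover of a connected curve and is totally ramified at some point, so it is connected. By \eqref{e_pullback} and Lemma \ref{l_numerical}, $K_{X/Z}$ is $f$-ample. Therefore $f$ is a family of stable curves, of genus $3\gamma$.

Now (1) follows from Lemma \ref{l_canonical}, and (2) follows from \eqref{e_pullback} and Lemma \ref{l_numerical}. Statements (3) and (4) follow from Proposition \ref{p_covers}, applied to $\tau\circ h$ and to $\tau$ respectively.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t_main2}]
Choose $\gamma\ge 2$ such that $9\gamma-3\ge q$, and let $X\to Z$ be the family of curves of genus $g=3\gamma$ constructed above. Let $T\to\overline{\mathcal M}_g$ be a finite surjective morphism from a projective variety (cf. \cite{Kollar90}). Let $Z_1$ be an irreducible component of $Z\times_{\overline{\mathcal M}_g}T$ which dominates $Z$.

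The image of $Z_1$ in $T$ has dimension at most two, and it meets the locus of smooth curves. Since $2\le q\le \dim T$, it is contained in a subvariety $T'\subset T$ of dimension $q$. Let $Z'\to T'$ be a projective resolution and let $X'\to Z'$ be the induced family of stable curves. Its general fibre is smooth, and $X'$ is generically finite over its image in $\overline{\mathcal C}_g$. By Theorem \ref{t_keel}, $K_{X'/Z'}$ is nef and big.

Let $Z''$ be a projective resolution of an irreducible component of $Z_1\times_{T'}Z'$ which dominates $Z_1$. The pull-backs of $X\to Z$ and of $X'\to Z'$ to $Z''$ are isomorphic. Call this family $X''\to Z''$. Then $X''$ is a normal projective variety, $X''\to X$ is surjective, and $K_{X''/Z''}$ is the pull-back of both $K_{X/Z}$ and $K_{X'/Z'}$. By (3) of Theorem \ref{t_main1} and Remark \ref{r_pullback}, $K_{X'/Z'}$ is not endowed with an analytic map.

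Finally, let $W=C^{r-1}$ and let $\cF$ be the foliation induced by $X'\times W\to Z'$. It has rank $r$ and co-rank $q$. By Lemma \ref{l_canonical}, it has canonical singularities, and $K_\cF$ is the sum of the pull-backs of $K_{X'/Z'}$ and $K_W$. Thus, $K_\cF$ is Cartier, nef and big. Its restriction to a fibre of $X'\times W\to W$ is $K_{X'/Z'}$, and we conclude by Remark \ref{r_pullback}.
\end{proof}

\section{Applications}

\subsection{The universal stable curve}

\begin{proof}[Proof of Theorem \ref{t_main3}]
We construct a family of $n$-pointed stable curves of genus $g$ over $C^2$ from $(V,\Sigma_1,\Sigma_2)$.
\begin{enumerate}
\item If $n=2$, we take $\gamma=g$ and use the family itself.
\item If $n\ge3$, we take $\gamma=g$ and attach along $\Sigma_2$ a fixed smooth rational curve carrying $n-1$ marked points.
\item If $n=0$ and $g\ge3$, we take $\gamma=g-1$ and glue $\Sigma_1$ to $\Sigma_2$.
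\item If $n=1$ and $g\ge3$, we take $\gamma=g-1$ and join $\Sigma_1$ to $\Sigma_2$ by a smooth rational curve carrying one marked point.
\end{enumerate}
In each case we obtain a morphism $V\to\overline{\mathcal C}_{g,n}$. By adjunction, the pull-back of $\omega_\pi(\sum\sigma_i)$ is
\[
\omega_{V/C^2}(\Sigma_1+\Sigma_2)=\mathcal O_V(M_1).
\]
The result follows from Proposition \ref{p_covers} and Remark \ref{r_pullback}.
\end{proof}

\subsection{Comparison with co-rank one}

We use the Cone Theorem \cite[Theorem 3.9]{ACSS21} in the following form. Let $(\cF,\Theta)$ be an algebraically integrable foliated pair on a normal projective variety, with $\Theta\ge0$. Then every $(K_\cF+\Theta)$-negative extremal ray either is spanned by a curve tangent to $\cF$, or lies in the closed cone generated by the curves contained in non log canonical centres of $(\cF,\Theta)$.

\begin{proposition}\label{p_corank1}
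Let $(X/Z,B)$ be a pair which satisfies Property $(*)$, where $Z$ is a smooth projective curve and $B\ge0$ is a $\mathbb Q$-divisor. Assume that $(X,B)$ is klt over the generic point of $Z$ and that $M_X$ is nef and big.

Then $M_X$ is semi-ample.
\end{proposition}

\begin{proof}
Let $f\colon X\to Z$ be the induced contraction, $F$ a general fibre and $\cF$ the induced foliation. Let $\Theta$ be the horizontal part of $B$ and let $\Sigma_Z$ be the divisor given by Property $(*)$. By \cite[Proposition 3.6]{ACSS21}, $M_X\sim_{\mathbb Q} K_\cF+\Theta$.

Every log canonical centre of $(X,B)$ lies over $\Sigma_Z$, so $(X,B-\epsilon f^*\Sigma_Z)$ is klt for small rational $\epsilon>0$. After a small modification \cite[Corollary 1.4.3]{BCHM10}, we may assume that $X$ is $\mathbb Q$-factorial. By the relative base point free theorem, there is a birational morphism $\psi\colon X\to X^c$ over $Z$ with $M_X\sim_{\mathbb Q}\psi^*M^c$, where $M^c$ is ample over $Z$. We claim that $M^c$ is ample.

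Suppose not. Then $M^c$ vanishes on a non-zero class in $\NE(X^c)$. Since $M^c$ is ample over $Z$, this class has positive degree over $Z$. Lifting it to $\NE(X)$ and decomposing, we find an extremal ray $R$ with
\[
M_X\cdot R=0\qquad\text{and}\qquad F\cdot R>0.
\]
Write $M_X\sim_{\mathbb Q}A+E^h+E^v$, where $A$ is ample, $E^h\ge0$ is horizontal and $E^v\ge0$ is vertical. An extremal ray which is negative on a prime divisor lies in the closed cone generated by the curves in that divisor. Since $F\cdot R>0$, we have $E^v\cdot R\ge0$, and so $E^h\cdot R<0$.

Thus, $R$ is $(K_\cF+\Theta+\delta E^h)$-negative for every $\delta>0$. If $\delta$ is small, $(X,\Theta+\delta E^h)$ is klt over the generic point of $Z$. Hence every non log canonical centre of $(\cF,\Theta+\delta E^h)$ is contained in a fibre of $f$, as is every curve tangent to $\cF$. The Cone Theorem now gives $F\cdot R=0$, a contradiction.
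\end{proof}

The klt assumption in Proposition \ref{p_corank1} cannot be dropped, as the first example of \cite[Section 5.4]{ACSS21} shows.

\end{document}
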